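# A short proof of the local clique cover bound for claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javadi, Maleki and Omoomi proved that the edges of a claw-free graph of maximum degree $\Delta$ can be covered by cliques so that every vertex lies in $O(\Delta/\log\Delta)$ of them. We give a one-page proof that uses no outside results and no structural analysis of claw-free graphs. The same proof works when any fixed induced star is forbidden.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. The *local clique cover number* $\operatorname{lcc}(G)$ is the least $\ell$ such that the edges of $G$ can be covered by cliques with every vertex in at most $\ell$ of them.

**Theorem 1.** *For every integer $t\ge2$ there is a constant $c_t$ with the following property. If $G$ has no induced $K_{1,t+1}$ and has maximum degree at most $\Delta$, where $\Delta\ge 2$, then*
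$$\operatorname{lcc}(G)\le c_t\,\frac{\Delta}{\log\Delta}.$$

### Previous work

The case $t=2$, that of claw-free graphs, is the main theorem of Javadi, Maleki and Omoomi [7]. They showed that it is tight up to the constant, and asked how large $\operatorname{lcc}(G)$ can be for other fixed $t$. Their proof (we refer to the arXiv version) has three ingredients:

1. The Erdős–Pyber theorem [5]: the edges of an $n$-vertex graph can be partitioned into complete bipartite graphs with every vertex in $O(n/\log n)$ of them.
2. The Ajtai–Komlós–Szemerédi bound [1] on independent sets in triangle-free graphs.
3. A two-stage cover. The first stage covers the edges inside the closed neighbourhoods of the vertices of a maximal independent set. Four structural facts and a classification of components, specific to claw-free graphs, then show that the uncovered edges form components with at most $2\Delta$ vertices. The second stage covers these components.

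The Erdős–Pyber theorem now has short constructive proofs with better constants [3, 8], and the second ingredient can be replaced by an elementary Ramsey bound. Neither change removes the third ingredient. I know of no other proof of the claw-free case, and of no earlier proof for $t\ge3$. The later papers [2, 4] bound $\operatorname{lcc}$ in terms of the order and the chromatic number instead.

### What is new

We prove Theorem 1 by one construction and one count, using none of the three ingredients as an input. The construction covers all edges at once, so there is no leftover graph and no case analysis. The hypothesis is used only to say that no neighbourhood contains $t+1$ independent vertices.

We borrow Lupanov's idea [10], also used in [8], of grouping vertices according to their neighbours in small blocks. In its usual form this costs each vertex one group per block, so the bound depends on the order of the graph. The new step is to let the blocks *overlap*. With Lovász's partition argument [9], we choose them so that every neighbourhood is covered by $O(\Delta/\log\Delta)$ blocks, however large $G$ is. As in [7], neighbourhoods are split into cliques so that complete bipartite graphs become cliques.

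Section 2 contains the whole proof. Section 3 is a supplement showing that the best constant is asymptotically of order $\log t$. For large $\Delta$, this answers the question from [7] up to an absolute factor.

## 2. Proof of Theorem 1

Fix $G$ as in the theorem. For claw-free graphs, read $t=2$ throughout.

**Lemma.** *For every integer $k\ge1$ and every vertex $v$, each set $X\subseteq N[v]$ can be partitioned into at most $|X|/k+k^t$ cliques of size at most $k$.*

*Proof.* Remove cliques of size $k$ from $X$ for as long as possible, and split the remainder into single vertices. The remainder has no clique of size $k$ and no independent set of size $t+1$.

Any such graph has fewer than $k^t$ vertices. This weak form of the Erdős–Szekeres bound [6] follows by induction on $t$, the case $t=0$ being trivial. Take a maximal clique. Every vertex is equal or non-adjacent to one of its at most $k-1$ members. The non-neighbours of a member contain no independent set of size $t$, so there are fewer than $k^{t-1}$ of them. Hence there are at most $(k-1)k^{t-1}$ vertices. ∎

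Put
$$m=\lfloor\sqrt\Delta\rfloor+1,\qquad k=\left\lceil\tfrac13\log\Delta\right\rceil .$$

**Step 1. Choose the blocks.** Partition $V(G)$ into $m$ classes, possibly empty, with as few edges inside classes as possible. Every vertex has at most $\Delta/m<m$ neighbours in its own class, since otherwise we could move it to a class where it has fewer.

Let $L(x)$ consist of $x$ and its neighbours in its own class. Then $|L(x)|\le m$. Since $y\in L(x)$ if and only if $x\in L(y)$, each vertex $y$ lies in $L(x)$ for at most $m$ vertices $x$.

By the Lemma, partition each $L(x)$ into at most $m/k+k^t$ cliques of size at most $k$, called *blocks*. A *piece* is a nonempty subset of a block. Pieces are cliques. Every vertex lies in at most $m$ blocks, and therefore in at most $m2^k$ pieces.

**Step 2. Cut each neighbourhood into pieces.** Let $v$ be a vertex and $C$ a class, and let $J$ be a maximal independent subset of $N(v)\cap C$. Then $|J|\le t$, and by maximality
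$$N(v)\cap C\subseteq\bigcup_{x\in J}L(x).$$
So $N(v)$ is covered by at most $tm$ sets $L(x)$, and hence by their blocks. Assign each neighbour of $v$ to one of these blocks that contains it. This gives a partition $\mathcal P(v)$ of $N(v)$ into pieces, with
$$|\mathcal P(v)|\le tm\left(\frac mk+k^t\right). \tag{1}$$

**Step 3. Join each piece to the vertices that use it.** For a piece $S$, let
$$U(S)=\{v: S\in\mathcal P(v)\}.$$
Every vertex of $U(S)$ is adjacent to every vertex of $S$. In particular $U(S)$ lies in a neighbourhood, so the Lemma partitions it into at most $|U(S)|/k+k^t$ cliques $Q$. Our cover consists of all the resulting cliques $S\cup Q$.

It covers every edge $vy$: the vertex $y$ lies in some $S\in\mathcal P(v)$, and then $v$ lies in some part $Q$ of $U(S)$.

**The count.** Fix a vertex $y$. The number of pairs $(S,Q)$ with $y\in Q$ is $|\mathcal P(y)|$.

For each neighbour $v$ of $y$, exactly one piece of $\mathcal P(v)$ contains $y$, and for any other vertex $v$ none does. Thus $\sum_{S\ni y}|U(S)|=\deg y\le\Delta$. The number of pairs $(S,Q)$ with $y\in S$ is therefore at most
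$$\sum_{S\ni y}\left(\frac{|U(S)|}{k}+k^t\right)\le\frac\Delta k+m2^kk^t. \tag{2}$$

Adding (1) and (2) gives
$$\operatorname{lcc}(G)\le\frac{tm^2+\Delta}{k}+(t+2^k)\,m\,k^t .$$
We have $m\le2\sqrt\Delta$ and $2^k\le2\Delta^{1/3}$. So the first term is at most $3(4t+1)\Delta/\log\Delta$, and the second is $O_t(\Delta^{5/6}\log^t\Delta)=O_t(\Delta/\log\Delta)$. ∎

## 3. Supplement: tightness and the dependence on $t$

Let $F_t(\Delta)$ be the maximum of $\operatorname{lcc}(G)$ over graphs with no induced $K_{1,t+1}$ and maximum degree at most $\Delta$. Since $m^2\sim\Delta$, Section 2 gives $F_t(\Delta)\le(3t+3+o(1))\Delta/\log\Delta$. A change of block size gives the correct dependence on $t$. We have not optimised the numerical constants.

**Theorem 2.** *For each fixed $t\ge2$, as $\Delta\to\infty$,*
$$\left(\frac1{30}-o(1)\right)\frac{\Delta\log t}{\log\Delta}\le F_t(\Delta)\le(9+o(1))\,\frac{\Delta\log(et)}{\log\Delta}.$$

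*Upper bound.* We use sparse subsets of longer blocks, in the spirit of Nechiporuk's refinement of Lupanov's method (see [8]). Keep $m$ as before, and put
$$k=\left\lceil\frac{\log\Delta}{3\log(et)}\right\rceil .$$

In Step 1, partition each $L(x)$ into at most $m/(tk)+(tk)^t$ blocks that are cliques of size at most $tk$. A piece is now a nonempty subset of a block with at most $k$ elements. The number of pieces containing a given vertex is at most
$$m\sum_{i\le k}\binom{tk}{i}\le m(et)^k.$$

Step 2 partitions $N(v)$ into at most $m^2/k+tm(tk)^t$ subsets of blocks. Cut each such subset $A$ into $\lceil |A|/k\rceil$ pieces. This increases the number of parts by at most $\Delta/k$.

Step 3 and the count now give
$$\operatorname{lcc}(G)\le\frac{m^2+2\Delta}{k}+tm(tk)^t+m(et)^kk^t.$$
The first term is $(9+o(1))\Delta\log(et)/\log\Delta$. Since $(et)^k\le et\,\Delta^{1/3}$, the other two are $O_t(\Delta^{5/6}\log^t\Delta)$.

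*Lower bound.* We extend the counting argument given in [7] for $t=2$. Put $s=\lfloor\Delta/3\rfloor$ and $n=ts$. Take $t$ disjoint cliques of size $s$, and join each pair of vertices from different cliques independently with probability $1/t$. Every outcome has independence number at most $t$, so it has no induced $K_{1,t+1}$.

Call an outcome *good* if it has maximum degree at most $\Delta$ and at least $ns/5$ random edges. The number of random edges at a vertex is binomial with mean at most $s$. By Chernoff's bound it exceeds $2s$ with probability at most $e^{-s/3}$, and $ne^{-s/3}\to0$. The total number of random edges is binomial with mean $(t-1)s^2/2\ge ns/4$. By Chebyshev's inequality it is at least $ns/5$ with probability $1-o(1)$.

So for large $\Delta$ the outcome is good with probability at least $1/2$. Each good outcome has probability at most $t^{-ns/5}$. Hence there are at least $\frac12t^{ns/5}$ good graphs on our labelled vertex set.

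Let $\ell$ be the largest local clique cover number of a good graph, and note that $\ell\le n$. A cover by nonempty cliques with every vertex in at most $\ell$ of them has at most $n^2$ cliques. Number these cliques. The graph is determined by listing, for each vertex, the numbers of the cliques containing it, padded with zeros to length $\ell$. Therefore
$$(n^2+1)^{n\ell}\ge\tfrac12\,t^{ns/5}.$$
Taking logarithms,
$$F_t(\Delta)\ge\ell\ge\frac{(s/5)\log t-1/n}{\log(n^2+1)}=\left(\frac1{30}-o(1)\right)\frac{\Delta\log t}{\log\Delta}.\qquad∎$$
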